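# Driven diffusive system: validity and breakdown of the large $n$ limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero temperature ordering in the $n$ component driven diffusive system with annealed random drive, in infinite volume and in every dimension $d\ge2$. At $n=\infty$ the structure factor shows multiscaling, with $L_\parallel\sim t^{1/2}$ and $L_\perp\simeq[8t/((d+1)\ln t)]^{1/4}$. We prove, without any closure approximation, that the model with large but finite $n$ follows this solution up to times $n^c$, for some $c>0$. The same holds for the undriven conserved $O(n)$ model. We also prove that multiscaling in the driven model breaks down at a time that is a power of $n$. At a large scaled longitudinal wave number $Y$, this time is $n^{(6+o(1))/((d+1)Y^2)}$.

## I. INTRODUCTION

A lattice gas with biased hopping is one of the simplest systems that can be held far from equilibrium [1]. If the drive along a fixed axis is an annealed random variable, the long wavelength dynamics coincides with the conserved dynamics of a uniaxial ferromagnet with dipolar interaction [2]. Much less is known about the ordering of this system than about its critical behavior.

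For conserved dynamics, the main soluble case of phase ordering is the limit of infinitely many order parameter components [3]. Coniglio and Zannetti [4] found that the undriven model then has two lengths, $t^{1/4}$ and $(t/\ln t)^{1/4}$. The growth exponent of the structure factor depends continuously on the scaled wave vector, a behavior known as multiscaling.

Whether this solution describes finite $n$ is a separate question. Bray and Humayun [5] used a Gaussian auxiliary field closure to argue that ordinary scaling eventually returns. Within that closure, Castellano and Zannetti [6] showed that multiscaling is a transient which ends first in the tails of the structure factor. The closure is uncontrolled, as stressed in Refs. [6,7]. Rigorous large $n$ limits are known for non-conserved dynamics [8], and rigorous coarsening bounds of Kohn–Otto type [9] are one sided. We know of no controlled result on how long a conserved system with finite $n$ obeys multiscaling.

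The randomly driven model was studied at $n=\infty$ by Mukherji [10]. In $d=3$ she obtained $L_\perp\sim t^{1/4}$, with a logarithmic correction that vanishes at late times, and concluded that the behavior differs from multiscaling. That calculation takes the self-consistent transverse mass to be positive, so the order parameter decays to zero. In an ordering system this mass is negative.

In this paper we treat the ordering system and obtain three results.

1. At $n=\infty$ there is anisotropic multiscaling in every $d\ge2$ (Theorem 1). This adapts the calculation of Ref. [4].
2. At finite $n$, the solution stays within $Ct^Pn^{-1/2}$ of the $n=\infty$ solution for $t\le n^c$ (Theorem 2). This gives the growth law, with its logarithm and its amplitude, for the full nonlinear equation on that time window.
3. Multiscaling fails at a time polynomial in $n$, and we find the exponent in the far longitudinal tail (Theorem 3).

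We organize the $1/n$ expansion by bubble chains, as is usual (see Ref. [11] for non-conserved ordering). Combining a high order approximate solution with a stability estimate is also a known strategy [12]. The main new step is a polynomial bound on the bubble chain in the presence of unstable modes (Lemma 1).

## II. MODEL

Consider the model of Refs. [2,10] at zero temperature, with negative bare transverse mass. After rescaling the coordinates, the time and the field, it reads
$$
\partial_t\phi=\partial^2\phi+\nabla^2\big[-\nabla^2\phi-\phi+(\phi\cdot\phi)\phi\big],\qquad u\cdot v\equiv\frac1n\sum_{i=1}^n u_iv_i .\tag{1}
$$
Here $\partial$ acts along the drive and $\nabla$ on the $d-1$ transverse coordinates. We write $k=(k_\perp,k_\parallel)$ and $\int_k=\int d^dk/(2\pi)^d$.

The components of $\phi(x,0)$ are independent, centered, stationary Gaussian fields on $\mathbb R^d$ with structure factor $S_0(k)$. We assume that $S_0$ is even, continuous and strictly positive, and that it decays faster than any power. We put $\Delta=S_0(0)$.

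All fields below are translation covariant functions of the initial data. We use the norms $\|f\|_p=\langle|f(x)|^p\rangle^{1/p}$, with $|v|^2=v\cdot v$ for vectors. A Fourier multiplier $h(k)$ has norm at most $\sup|h|$ for $\|\cdot\|_2$. A convolution is bounded for every $\|\cdot\|_p$ by the $L^1$ norm of its kernel. The weight of the structure factor in a set $B$ of wave vectors is
$$\mu_n(B,t)=\|1_B(k)\phi(t)\|_2^2 .$$

At $n=\infty$ one replaces $\phi\cdot\phi$ by its mean, which we call $1-m(t)$. Define
$$
\omega(k,t)=k_\perp^4+k_\parallel^2-m(t)k_\perp^2,\qquad G(k;t,s)=e^{-\int_s^t\omega(k,t')dt'} .
$$
The resulting Gaussian field is $\psi(t)=G(k;t,0)\phi(0)$. Its structure factor is $S=g^2$, where $g(k,t)=\sqrt{S_0(k)}\,G(k;t,0)$, and we set $\mu_\infty(B,t)=\int_{k\in B}S$. Self-consistency requires
$$
m=\dot b=1-F(b,t),\qquad F=\int_kS_0(k)\,e^{-2(k_\perp^4+k_\parallel^2)t+2bk_\perp^2},\qquad b(0)=0 .\tag{2}
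$$
This has a unique global solution, since $b\le t$ and $F$ is bounded and Lipschitz in $b$ in that region on finite time intervals.

By a solution of (1) we mean a weak solution $\phi=\psi+|k_\perp|u$ with $u(0)=0$ and the following properties:

- $u$ is continuous in time in $\|\cdot\|_2$;
- $\|\nabla^2u\|_2^2+\|\partial u\|_2^2+\||k_\perp|u\|_4^4$ is locally integrable in time.

The map $\phi\mapsto(\phi\cdot\phi)\phi$ is monotone. The theory of monotone evolution equations [13], applied to $u$, therefore gives a unique such solution and the usual energy identity.

## III. RESULTS

### A. The limit $n=\infty$

Put $\gamma=(d+1)/4$ and $\nu(t)=(\gamma\ln t/2t)^{1/2}$. For $b>0$ let $k_m^2=b/2t$ and $\Lambda=tk_m^4$. The exponent in (2) is then
$$2\Lambda-2t(k_\perp^2-k_m^2)^2-2tk_\parallel^2 .$$
Let $t\to\infty$ with $\Lambda/\ln t$ in a compact subset of $(0,\infty)$. Laplace's method gives
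$$
F\sim c_0\,t^{-\gamma}\Lambda^{(d-3)/4}e^{2\Lambda},\qquad c_0=\frac{\pi\Delta\,|\mathbb S^{d-2}|}{4(2\pi)^d}.\tag{3}
$$
It also gives $\alpha_2\sim k_m^2$ and $\alpha_4\sim k_m^4$, where $\alpha_2$ and $\alpha_4$ are the averages of $k_\perp^2$ and $k_\perp^4+k_\parallel^2$ with the normalized weight in (2).

The curves $b=2(\lambda t\ln t)^{1/2}$ have slopes tending to zero, and $F$ increases with $b$. By (3), at late times $\dot b\le-1$ above any such curve with $\lambda>\gamma/2$, and $\dot b\ge1/2$ below any such curve with $\lambda<\gamma/2$. The solution is eventually trapped between any two of these curves. Hence $k_m^2\sim\nu$.

Now put $z=m/(1-m)=1/F-1$. Differentiating $F$ along the solution gives
$$\dot z+2(\alpha_2-\alpha_4)z=2\alpha_4 .$$
Here $\alpha_2\sim\nu$, $\alpha_4\sim\nu^2$ and $\dot\nu=o(\nu^2)$. With $I=\exp\int^t2(\alpha_2-\alpha_4)$, both $zI$ and $\nu I$ have derivatives asymptotic to $2\nu^2I$. L'Hôpital's rule gives $z\sim\nu$. Thus $F\to1$, and (3) yields the following.

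**Theorem 1.** *As $t\to\infty$, one has $m\sim k_m^2$ and*
$$
2tk_m^4=\gamma\ln t-\frac{d-3}{4}\ln\Big(\frac\gamma2\ln t\Big)-\ln c_0+o(1).
$$
*At $|k_\perp|=Xk_m$ and $k_\parallel=Yk_m^2$, with $X$ and $Y$ fixed,*
$$
S(k,t)=t^{\gamma\varphi(X,Y)+o(1)},\qquad \varphi=1-(1-X^2)^2-Y^2 .\tag{4}
$$

In particular $L_\perp=1/k_m\simeq[8t/((d+1)\ln t)]^{1/4}$.

We record some bounds for later use. Introduce the decreasing function
$$\sigma(t)=\Big[\frac{\ln(t+e)}{t+e}\Big]^{1/4}.$$
For all $t\ge0$,
$$
|m|\le C\sigma^2,\qquad \int_kS\le C,\qquad C^{-1}\sigma^2\le\int_kk_\perp^2S\le C .\tag{5}
$$
Integration gives $|b(t)-b(s)|^2\le C(t-s)\ln(t+e)$. Completing the square then gives, with a fixed $P_0$,
$$
G(k;t,s)\le(t+e)^{P_0}\,e^{-(t-s)(k_\perp^4/2+k_\parallel^2)} .\tag{6}
$$

From now on times lie in $[0,T]$, with $T\ge3$. The letter $Q$ denotes a quantity $CT^P\ge1$ that may change from line to line. The constants $C$ and $P$ do not depend on $n$, on $T$ or on wave vectors.

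### B. The bubble chain

With $\rho=\phi\cdot\phi-1+m$, Eq. (1) becomes
$$
\phi=\psi+\mathcal G(\rho\phi),\qquad \mathcal Gf(t)=-\int_0^tk_\perp^2\,G(k;t,s)f(s)\,ds .\tag{7}
$$
Let $\Gamma(y;t,s)$ be the real space kernel of $-k_\perp^2G$. Its longitudinal factor is a heat kernel. With $p=(t-s)^{1/4}k_\perp$, its transverse symbol is $-(t-s)^{-1/2}p^2e^{-p^4+\beta p^2}$, where $\beta^2\le C\ln(t+e)$. The Sobolev norm $H^d$ of $p^2e^{-p^4+\beta p^2}$ is at most $Ce^{\beta^2}$, and it controls the $L^1$ norm of the Fourier transform. Therefore
$$
\int|\Gamma(y;t,s)|\,dy\le Q\,(t-s)^{-1/2}.\tag{8}
$$

For a scalar field $r$, split $\psi(x,t)\cdot\psi(x-y,s)$ into its mean and its fluctuation $\xi$. This gives
$$
\psi\cdot\mathcal G(r\psi)=-Kr+\mathcal Er,\qquad \mathcal Er=\int_0^t\!ds\!\int\!dy\;\Gamma(y;t,s)\,\xi\;r(x-y,s).\tag{9}
$$
Since the components are independent, $\|\xi\|_2\le Cn^{-1/2}$. At wave vector $q$, the bubble $K$ is the Volterra operator with kernel
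$$
K_q(t,s)=\int_k|k_\perp+q_\perp|^2\,G(k+q;t,s)\,g(k,t)\,g(k,s).
$$
By (6) and the inequality $k_\parallel^2+(k_\parallel+q_\parallel)^2\ge q_\parallel^2/2$,
$$
0\le K_q(t,s)\le Q\,(t-s)^{-1/2}e^{-q_\parallel^2(t-s)/2}.\tag{10}
$$

Modes inside the shell $|k_\perp|=k_m$ grow at rates up to $m^2/4$, which is of order $\ln t/t$. A direct energy estimate therefore bounds $(1+2K)^{-1}$ only by $e^{C\ln^2T}$. The next lemma improves this to a power of $T$.

**Lemma 1.** *Fix $0\le\theta<1/2$ and write $(1+2K_q)^{-1}=1+R_q$. Uniformly in $q$,*
$$|R_q(t,s)|\le Q\,(t-s)^{-1/2}e^{-\theta q_\parallel^2(t-s)},$$
*where the constants in $Q$ depend on $\theta$.*

*Proof.* Put $\hat K(t,s)=e^{\theta q_\parallel^2(t-s)}K_q(t,s)$. We first show that $(1+2\hat K)^{-1}$ has norm at most $Q$ on $L^2[0,T]$.

Let $[k]=(k_\perp^4+k_\parallel^2)^{1/4}$, which obeys the triangle inequality. We choose a large constant $M$ and then a large constant $T_0$, both independent of $q$ and $T$. Since $t\sigma^4\ge\frac14\ln(t+e)$ for $t\ge1$, a large $M$ ensures that
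$$
(t+e)^{3P_0}\int_{[k]\ge M\sigma(t)/10}(1+[k]^2)\,e^{-(1/2-\theta)t[k]^4}\le Ct^{-2},\qquad t\ge1 .\tag{11}
$$

Divide the time range into $[0,T_0]$ and the at most three later intervals (i)–(iii) described below. The operator is block triangular, and (10) bounds the off-diagonal blocks by $Q$. It is thus enough to bound $r$ in terms of $f$ for
$$r(t)+2\int_{t_1}^t\hat K(t,s)r(s)\,ds=f(t)$$
on each interval $[t_1,t_2]$. On $[0,T_0]$ this follows from (10) and the Neumann series.

*(i) Times with $[q]\le\sigma(t)$.* Here $e^{\theta q_\parallel^2t}\le T+e$, so we may replace $\hat K$ by $K_q$. Put $D(k,t)=\omega(k+q,t)-\omega(k,t)$. Then
$$
K_q(t,s)=\int_k|k_\perp+q_\perp|^2S(k,t)\,e^{-\int_s^tD},\qquad |D(k,s)|\le C_1[q]\big([k]^3+\sigma(s)^3\big)\quad(s\le t).
$$
Since $S$ is even, (5) shows that $\lambda(t)\equiv K_q(t,t)$ lies between $C^{-1}\sigma^2$ and $C$. Define
$$\Phi(t)=5C_1(M^3+1)[q]\int_0^t\sigma^3 .$$
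As $\int_0^t\sigma^3\le16\,t\sigma(t)^3$, we have $\Phi\le C\ln(T+e)$ on this interval. We claim that
$$
\int_{t_1}^t|\partial_sK_q(t,s)|\,e^{\Phi(s)-\Phi(t)}ds\le\tfrac12\lambda(t).\tag{12}
$$

For $[k]\le M\sigma(t)$ we have $|D(k,s)|\le\dot\Phi(s)/5$. These $k$ contribute at most
$$\lambda(t)\int_0^t\tfrac15\dot\Phi(s)\,e^{-\frac45(\Phi(t)-\Phi(s))}ds\le\tfrac14\lambda(t).$$
For $[k]>M\sigma(t)$ we have $\int_0^t|D|\le Ct[k]^4/M\le t[k]^4/2$. The $s$ integral is then at most $e^{t[k]^4/2}$. By (6) and (11), these $k$ contribute at most $Ct^{-2}$, which is below $\lambda/4$ for $t\ge T_0$. This proves (12).

Now let $h(t)=\int_{t_1}^tr$ and $h_*=\sup e^{-\Phi}|h|$. Integration by parts gives
$$\dot h+2\lambda h=f+2\int_{t_1}^t\partial_sK_q(t,s)\,h(s)\,ds .$$
By (12), the last term is at most $\lambda e^\Phi h_*$ in modulus. Solving for $h$ gives $|h|\le\int|f|+\frac12e^\Phi h_*$, so $h_*\le2\int|f|$. Hence
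$$|r|\le|f|+3\lambda e^\Phi h_*\le|f|+Q\int|f| .$$

For the other two intervals we use an energy identity. Let $\hat K^U$ be the part of $\hat K$ coming from $k\in U$, and set
$$
a(k,t)=|k_\perp+q_\perp|\int_{t_1}^tG(k+q;t,s)\,e^{\theta q_\parallel^2(t-s)}g(k,s)\,r(s)\,ds .
$$
Differentiating $a$ gives
$$
r\,\hat K^Ur=\frac12\frac{d}{dt}\int_{k\in U}a^2+\int_{k\in U}\big[\omega(k+q,t)-\theta q_\parallel^2\big]a^2 .\tag{13}
$$

*(ii) Times with $\sigma(t)<[q]\le M\sigma(t)$.* Take $U=\mathbb R^d$ and $E=\int_ka^2$. The bracket in (13) is at least $-C\sigma^4$. The left side equals $r(f-r)/2$, which is at most $(f^2-r^2)/4$. Thus
$$2\dot E+r^2\le C\sigma^4E+f^2 .$$
Since $\sigma(t_1)\le M\sigma(t_2)$, the ratio $(t_2+e)/(t_1+e)$ is bounded by a constant. So $\int_{t_1}^{t_2}\sigma^4\le C\ln(T+e)$, and Gronwall's inequality gives $\int r^2\le Q\int f^2$.

*(iii) Times with $[q]>M\sigma(t)$.* Take $U=\{[k]\le[q]/10\}$. On $U$ the bracket in (13) is at least
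$$(0.9^4-0.5)[q]^4-C\sigma^2[q]^2,$$
which is nonnegative for large $M$. Hence $\int r\hat K^Ur\,dt\ge0$.

Outside $U$ we use (6), (11) and the inequality $\theta q_\parallel^2\le2\theta k_\parallel^2+(k_\parallel+q_\parallel)^2$. They bound the remaining kernel by $Ct^{-2}(t-s)^{-1/2}$. By Schur's test, its norm is at most $CT_0^{-3/2}\le1/4$. Therefore $\frac12\int r^2\le\int rf$, which completes the $L^2$ bound.

It remains to obtain the pointwise bound. Let $\hat R$ be the resolvent kernel of $\hat K$, and fix $s$. The function $h=(\hat R+2\hat K)(\cdot,s)$ solves $(1+2\hat K)h=f$ with $f=4\hat K^2(\cdot,s)$. By (10), the kernel of $\hat K^2$ is bounded by $Q$. Thus $\|h\|_{L^2}\le Q$, and $h=f-2\hat Kf+4\hat K^2h$ is bounded by $Q$ pointwise. Together with (10), this proves the lemma. ∎

### C. Finite $n$

Put $\eta=\psi\cdot\psi-1+m$, so that $\|\eta\|_2\le Cn^{-1/2}$. Starting from $w_0=\psi$ and $\rho_0=0$, define for $j\ge1$
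$$
\begin{aligned}
(1+2K)\rho_j&=\delta_{j1}\eta+2\mathcal E\rho_{j-1}+\sum_{i=1}^{j-1}\big[2\psi\cdot\mathcal G(\rho_iw_{j-i})+w_i\cdot w_{j-i}\big],\\
w_j&=\sum_{i=1}^{j}\mathcal G(\rho_iw_{j-i}).
\end{aligned}\tag{14}
$$
By induction, $\rho_j$ and $w_j$ are polynomials in the Gaussian initial data, of degrees at most $4j-2$ and $4j-1$.

We use Nelson's hypercontractive inequality [14]. A polynomial of degree at most $l$ in Gaussian variables obeys
$$\|f\|_p\le(p-1)^{l/2}\|f\|_2\qquad(p\ge2).$$
Minkowski's inequality extends this to vectors with the same constant.

Suppose $f$ and $h$ have degrees at most $4i$ and $4l$, with $1\le i\le l$ and $j=i+l$. Hölder's inequality with exponents $2j/i$ and $2j/l$ gives
$$
\|fh\|_2\le\Big(\frac{2j}{i}\Big)^{2i}e^{4i}\,\|f\|_2\|h\|_2\le\binom ji^{10}\|f\|_2\|h\|_2 .\tag{15}
$$
The last step uses $2e^2\le(j/i)^4$ and $(j/i)^i\le\binom ji$.

Let $a_j$ be the supremum over $t\le T$ of $\max(\|\rho_j\|_2,\|w_j\|_2)$, with $a_1$ increased to $n^{-1/2}$ if necessary. By (8) and Lemma 1, both $\mathcal G$ and $(1+2K)^{-1}$ have norm at most $Q$ in this supremum norm.

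In (14), each of the explicit factors $\psi$ and $\xi$ costs at most $(j+1)^{10}$ by (15). The factor $\xi$ also supplies $Cn^{-1/2}\le Ca_1$. Since $j+1\le2\binom ji$ for $0<i<j$, we obtain
$$
a_1\le Qn^{-1/2},\qquad a_j\le Q\sum_{i=1}^{j-1}\binom ji^{30}a_ia_{j-i}\quad(j\ge2).
$$
Divide by $(j!)^{30}$ and compare with the recursion for the Catalan numbers, which are at most $4^j$. This gives
$$
a_j\le(j!)^{30}\alpha^j,\qquad \alpha=Qn^{-1/2}.\tag{16}
$$

We truncate at the order $N=\lceil2T+\ln n\rceil$. If $c>0$ is small, $T\le n^c$ and $n$ is large, then $25\alpha N^{30}\le e^{-2}$. Hypercontractivity now gives
$$\|\rho_j\|_6,\ \|w_j\|_6\le25^ja_j\le e^{-2j}\qquad(1\le j\le N).$$

Let $\tilde\phi=\sum_{j=0}^Nw_j$. By (9), the first line of (14) is equivalent to
$$
\rho_j=\delta_{j1}\eta+2\psi\cdot w_j+2\mathcal E(\rho_{j-1}-\rho_j)+\sum_{i=1}^{j-1}w_i\cdot w_{j-i}.
$$
Summing over $j\le N$ shows that
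$$
\tilde\phi=\psi+\mathcal G\big[(\tilde\phi\cdot\tilde\phi-1+m)\tilde\phi-Z\big],\qquad
Z={\sum}'\rho_iw_l+\Big(2\mathcal E\rho_N+{\sum}'w_i\cdot w_l\Big)\tilde\phi .
$$
The primed sums run over $i,l\le N$ with $i+l>N$. Hölder's inequality and (8) give
$$\|Z\|_2\le CN^2e^{-2N}\le Ce^{-N}.$$

Thus $\tilde\phi$ solves (1) up to the term $-\nabla^2Z$. Write $v=\phi-\tilde\phi=|k_\perp|u$. In the energy identity for $u$, the cubic term has the favorable sign by monotonicity, so
$$
\frac12\frac d{dt}\|u\|_2^2+\|\nabla v\|_2^2\le\|v\|_2^2+\|Z\|_2\|v\|_2 .
$$
Using $\|v\|_2^2\le\|u\|_2\|\nabla v\|_2$, we find
$$\frac d{dt}\|u\|_2^2+\|\nabla v\|_2^2\le\frac94\|u\|_2^2+\|Z\|_2^2 .$$
Hence, for $t\le T$,
$$
\|u(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\le CT\,e^{9T/4-2N}\le Cn^{-2}.
$$

Finally we bound the terms of $\tilde\phi$ in these norms. By (6), the operators $|k_\perp|^{\pm1}\mathcal G$ have norm at most $Q$. By hypercontractivity and (16), the argument of $\mathcal G$ in $w_j$ has norm at most $Cj\,9^j(j!)^{30}\alpha^j$. These bounds sum to $O(\alpha)$ over $1\le j\le N$, and to $O(\alpha^2)$ over $2\le j\le N$. Taking $T=t$ proves our main result.

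**Theorem 2.** *There are positive constants $c,C,P,n_0$, depending only on $d$ and $S_0$, such that for $n\ge n_0$ and $3\le t\le n^c$,*
$$
\big\||k_\perp|^{-1}(\phi-\psi)(t)\big\|_2^2+\int_0^t\|\nabla(\phi-\psi)\|_2^2\,ds\le\frac{Ct^P}{n},
$$
$$
\big\||k_\perp|^{-1}(\phi-\psi-w_1)(t)\big\|_2\le\frac{Ct^P}{n}.
$$
*In particular, for every measurable $B\subset\{|k_\perp|\le1\}$,*
$$\big|\mu_n(B,t)^{1/2}-\mu_\infty(B,t)^{1/2}\big|\le Ct^Pn^{-1/2}.$$

Decrease $c$ if necessary, and let $n,t\to\infty$ with $t\le n^c$. Theorems 1 and 2 then have the following consequences for the finite $n$ system.

- On $|k_\perp|\le1$, the structure factor has total weight tending to one. It concentrates at $|k_\perp|/k_m=1$, and $k_\parallel t^{1/2}$ becomes Gaussian with variance $1/4$.
- The transverse gradient energy obeys the two sided law
$$\frac1t\int_0^t\|\nabla\phi\|_2^2\,ds\sim\Big[\frac{(d+1)\ln t}{2t}\Big]^{1/2}.$$
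- For a fixed rectangle $B$ in the $(X,Y)$ plane, $\mu_\infty(B,t)=t^{\gamma(\max_B\varphi-1)+o(1)}$. Hence $\mu_n/\mu_\infty\to1$ for $t\le n^{c(B)}$, with $c(B)>0$. The multiscaling spectrum (4) is therefore realized at finite $n$.

The proofs apply equally to the undriven conserved $O(n)$ model. One deletes $k_\parallel$ and takes $\theta=0$. Then $\gamma=d/4$, the number $d-3$ is replaced by $d-2$, and $c_0=\Delta|\mathbb S^{d-1}|(\pi/8)^{1/2}(2\pi)^{-d}$. Theorem 2 thus also establishes the Coniglio–Zannetti solution at finite $n$, up to times $n^c$.

### D. The crossover time

We now show that the full form (4) holds only up to a power of $n$. For wave vectors $k_1,k_2,k_3$, put $q=k_1+k_2$ and $k=q+k_3$, and define
$$
r=(1+2K_q)^{-1}\big[g(k_1,\cdot)g(k_2,\cdot)\big],\qquad W(t)=-k_\perp^2\int_0^tG(k;t,s)\,r(s)\,g(k_3,s)\,ds .\tag{17}
$$
Let $\mathcal I(B,t)=\int_{k_1}\int_{k_2}\int_{k_3}1_B(k)\,W(t)^2$.

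The $i$th component of $w_1$ is
$$\frac1n\sum_j\mathcal G\Big[\psi_i\,(1+2K)^{-1}\big(\psi_j^2-\langle\psi_j^2\rangle\big)\Big].$$
The term $j=i$ has norm at most $Q/n$. The other terms are triple Wiener integrals with kernel $W/n$, symmetric in $k_1$ and $k_2$. They are orthogonal to each other and to $\psi_i$. Theorem 2 therefore gives, for $B\subset\{|k_\perp|\le1\}$ and $3\le t\le T\le n^c$,
$$
\left|\mu_n(B,t)^{1/2}-\Big[\mu_\infty(B,t)+\frac{2(n-1)}{n^2}\,\mathcal I(B,t)\Big]^{1/2}\right|\le\frac Qn .\tag{18}
$$
The term $\mathcal I$ plays the role of the cubic term in the closure of Ref. [5].

We apply (18) to the sets $B_\kappa=\{|k_\perp|\le1,\ |k_\parallel|\ge\kappa\}$. For $t\ge3$ and $\kappa\le Y\nu(t)$,
$$
C_Y^{-1}\,t^{-d}e^{-2\kappa^2t}\le\mu_\infty(B_\kappa,t)\le Q\,e^{-2\kappa^2t}.\tag{19}
$$
The upper bound follows from (6). The lower bound comes from the region $|k_\perp|\le1/t$, $\kappa\le k_\parallel\le\kappa+1/t$. The correction $\mathcal I$ decays more slowly in $\kappa$.

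**Lemma 2.** *Fix a small $\delta>0$.*

*(a) For all $\kappa\ge0$ and $t\le T$, one has $\mathcal I(B_\kappa,t)\le Q\,e^{-(2/3-\delta)\kappa^2t}$.*

*(b) Let $Y$ be sufficiently large, let $T$ be sufficiently large given $Y$, and put $\kappa=Y\nu(T)$. Then $\mathcal I(B_\kappa,s)\ge e^{-(2/3+\delta)\kappa^2T}$ for some $s\in[(1-\delta)T,T]$.*

*Proof.* (a) Lemma 1 and (6) give $|r(s)|\le Q\,[S_0(k_1)S_0(k_2)]^{1/2}e^{-\theta q_\parallel^2s}$. Since $\theta q_\parallel^2+k_{3\parallel}^2\ge\frac{\theta}{1+\theta}k_\parallel^2$, Eq. (17) gives
$$W(t)^2\le Q\,S_0(k_1)S_0(k_2)S_0(k_3)\,e^{-\frac{2\theta}{1+\theta}k_\parallel^2t}.$$
Integrate, and take $\theta$ close to $1/2$.

(b) We must exclude cancellations in $r$. To do so, we combine several pairs $(k_1,k_2)$ into a source that is concentrated near the time $T$.

Fix a small $\epsilon>0$, and put
$$H=\kappa^2T=\tfrac\gamma2Y^2\ln T,\qquad J=\lceil\epsilon H\rceil,\qquad\theta=\tfrac12(1-\epsilon^2).$$
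The factors $Q$ below do not depend on $Y$. Each is therefore at most $e^{\epsilon^2H/10}$ once $Y$ is large. Choose the parameters as follows:

- each $k_{i\perp}$ lies within $1/(2T)$ of $\mathbf e/T$, for a fixed transverse unit vector $\mathbf e$;
- $q_\parallel-2\kappa/3$ and $k_{3\parallel}-\kappa/3$ lie in $[0,1/T]$;
- $k_{1\parallel},k_{2\parallel}=q_\parallel/2\pm p_j$, where $p_j=[(v+j)/2T]^{1/2}$, $v\in[1,2]$ and $j=0,\dots,J$.

The vectors $q$ and $k$ do not depend on $j$, and $k\in B_\kappa$. For large $T$ all these wave vectors are small, so $S_0$ is bounded above and below on them.

Let $r_j$ and $W_j$ be the functions (17) for the $j$th pair. In the rest of the proof, $r$ and $W$ denote their sums over $j$ with coefficients $(-1)^j\binom Jj[S_0(k_1)S_0(k_2)]^{-1/2}$. By the binomial theorem,
$$
(1+2K_q)\,r=f,\qquad f(s)=h(s)\,e^{-q_\parallel^2s/2}\,(1-e^{-s/T})^J,
$$
where $C^{-1}\le h\le C$ on $[0,T]$. Lemma 1 gives
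$$|r(s)|\le Q\,e^{-\theta q_\parallel^2s}(1-e^{-s/T})^J .$$

Let $t_1=(1-2\epsilon)T$ and $t\in[(1-\epsilon)T,T]$. We have $q_\parallel^2T=4H/9+O(1)$, and the derivative of $\ln(1-e^{-x})$ exceeds $1/2$ on $(0,1]$. So (10) gives
$$
\frac{2}{f(t)}\Big|\int_0^{t_1}K_q(t,s)r(s)\,ds\Big|\le Q\,e^{2\epsilon^2H/9}\,e^{-\epsilon J/2}\le\frac12 .
$$
Consequently
$$r(t)+2\int_{t_1}^tK_q(t,s)r(s)\,ds\ge\tfrac12f(t)\ge e^{-2H/9-C\epsilon H},$$
where, here and below, the $C$ in the exponent does not depend on $\epsilon$.

Average this inequality against a smooth probability density $\chi(t)$, obtained by rescaling a fixed bump to the interval $((1-\epsilon)T,T)$. The result is
$$
\int_{t_1}^T\zeta\,r\,ds\ge e^{-2H/9-C\epsilon H},\qquad\zeta(s)=\chi(s)+2\int_s^T\chi(t)K_q(t,s)\,dt .
$$
For bounded $q$, Eq. (6) and the decay of $S_0$ bound both $K_q$ and $\partial_sK_q$ by $Q$. Thus $|\zeta|+|\dot\zeta|\le Q$. Also $\zeta(T)=0$.

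By (17),
$$r=-\frac{\dot W+\omega(k,s)W}{k_\perp^2\,g(k_3,s)} .$$
The denominator is at least $C^{-1}T^{-2}e^{-H/9}$, and its logarithmic derivative is bounded. Integration by parts therefore gives
$$|W(t_1)|+\int_{t_1}^T|W|\,ds\ge e^{-H/3-C\epsilon H}.$$
Since $|W|\le C2^J\max_j|W_j|$, it follows that
$$\sum_j\Big[W_j(t_1)^2+\int_{t_1}^TW_j^2\,ds\Big]\ge e^{-2H/3-C\epsilon H}.$$

Now integrate over the parameters. Their range has volume at least $1/Q$. As $v$ varies, the $p_j$ cover non-overlapping intervals, with $dp_j/dv\ge1/(4T)$. Hence $\mathcal I(B_\kappa,s)\ge e^{-2H/3-C\epsilon H}$ for some $s\in[t_1,T]$. Taking $\epsilon$ small proves (b). ∎

Define the crossover time $t_*(n,Y)$ as the infimum of the times $t\ge3$ at which
$$\frac{\mu_n(B_\kappa,t)}{\mu_\infty(B_\kappa,t)}\notin[\tfrac12,2]\quad\text{for some }0\le\kappa\le Y\nu(t).$$
Since $\nu\sim k_m^2$, this tests the form (4) at scaled longitudinal wave numbers up to $Y$.

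Fix $0<\epsilon\le1/4$, and define $T_\pm$ by $\frac\gamma2Y^2\ln T_\pm=(\frac34\pm\epsilon)\ln n$. For large $Y$ we have $T_\pm\le n^c$, and each $Q$ is at most a constant times an arbitrarily small power of $n$.

For $t\le T_-$ and $\kappa\le Y\nu(t)$, we have $\kappa^2t\le(\frac34-\epsilon)\ln n$. Equation (19) and Lemma 2(a), with $\delta\le\epsilon$, give
$$
\frac{\mathcal I}{n\,\mu_\infty}\le C_YQ\,n^{-\epsilon/2},\qquad\frac{Q^2}{n^2\mu_\infty}\le C_YQ\,n^{-1/2}.
$$
By (18), $\mu_n/\mu_\infty\to1$ uniformly in this range.

Next take $T=T_+$, $\kappa=Y\nu(T)$ and $\delta\le\epsilon/12$. At the time $s$ provided by Lemma 2(b), we have $\kappa\le Y\nu(s)$ and
$$
\mathcal I/n\ge n^{-3/2-2\epsilon/3-\delta},\qquad\mu_\infty\le Q\,n^{-3/2-2\epsilon+2\delta}.
$$
The first quantity is much larger than $Q^2/n^2$. So (18) gives $\mu_n/\mu_\infty\ge n^\epsilon$ for large $Y$ and $n$. We have proved the following.

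**Theorem 3.** *For every $0<\epsilon\le1/4$ there is a $Y_0$ such that, for each $Y\ge Y_0$ and all sufficiently large $n$,*
$$
\Big(\frac34-\epsilon\Big)\ln n\le\frac{d+1}{8}\,Y^2\ln t_*(n,Y)\le\Big(\frac34+\epsilon\Big)\ln n .
$$
*Thus $t_*=n^{(6+o(1))/((d+1)Y^2)}$, where $o(1)$ vanishes when $n\to\infty$ and then $Y\to\infty$. At some time $t\le T_+$ and some $\kappa\le Y\nu(t)$, the true weight $\mu_n(B_\kappa,t)$ exceeds the multiscaling prediction by a factor of at least $n^\epsilon$.*

In summary, the randomly driven system orders with anisotropic multiscaling at $n=\infty$. At large finite $n$, the nonlinear dynamics follows this solution up to a power of $n$, and departs from it in the longitudinal tail at a time that is again a power of $n$. The large $n$ limit is therefore not uniform in time, even at bounded scaled wave vector, in agreement with the picture of Refs. [5,6].

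Our results are restricted to zero temperature, and the exponent $c$ has not been optimized. At the peak of the structure factor we bound the crossover time only from below. Whether ordinary scaling sets in as $t\to\infty$ at fixed $n$ remains open.
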